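\documentclass[DIV=14,letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{Stable and convergent active flux schemes on simplicial meshes based on a two-layer strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-layer strategy of Huang, Wang, and Zhang is carried over from elliptic problems to hyperbolic conservation laws. It yields a family of active flux (AF-2L) schemes that are provably stable and convergent on unstructured simplicial meshes. The existing stability analyses of the active flux method require one-dimensional or Cartesian grids, and on triangles the method is supported by truncation errors and experiments. The AF-2L schemes exist for every degree $k\ge2$ and dimension $d\ge2$. They have a globally continuous reconstruction, a diagonal mass matrix, and a compact stencil, and they update cell averages with the physical flux. An energy identity is proved on every simplicial mesh for linear symmetrizable systems and for nonlinear scalar equations and symmetric systems. Moreover, for $k\ge d$, convergence to smooth solutions of nonlinear symmetrizable systems, including the Euler equations, is proved on quasi-uniform meshes. The $L^2$ order is $k+\frac12$ with cell moments up to degree $k-1$, and $k+\frac{k}{2k+2}$ with moments up to degree $k-2$. The latter case includes a scheme on the classical seven unknowns of a triangle.
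\end{abstract}

\noindent\textbf{Abbreviated title.} Two-layer active flux schemes

\section{Introduction}

The active flux (AF) method \cite{vanLeer,EymannRoe} is a finite volume method whose unknowns are cell averages together with point values on the cell boundaries. Neighboring cells share the point values, so the approximation is continuous and no Riemann solver is needed. Its semi-discrete form \cite{Abgrall23}, also called PAMPA, has been developed in several directions: arbitrary order \cite{AB}, triangular meshes \cite{ALL,AL25}, variational interpretations \cite{AOL,Barsukow}, entropy conditions \cite{AL26}, and involutions \cite{ALR}. Three gaps remain in its theory.

Firstly, the known stability analyses need a structured grid. Fourier analysis has been carried out on Cartesian grids \cite{CHK,BKKL}. The first energy analysis \cite{SBP} treats linear advection on a uniform periodic grid in one dimension. The summation-by-parts (SBP) property of \cite{AOL} is also one-dimensional.

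Secondly, it is not known how point values should be updated on simplices to guarantee stability. To be specific, consider
\begin{equation}\label{pde}
\partial_tu+\dv f(u)=0,\qquad \dv f(u)=\sum_{j=1}^d\partial_jf_j(u),\qquad x\in\Omega=\mathbb{R}^d/\mathbb{Z}^d,
\end{equation}
where $d\ge2$ and $u$ takes values in an open set $\mathcal D\subset\mathbb{R}^M$. Let $f_j\in C^2(\mathcal D)$ and $A_j=f_j'$. We assume that the system is \emph{symmetrizable}: there is a symmetric positive definite matrix $H\in C^1(\mathcal D)$ such that every $HA_j$ is symmetric. We call it \emph{linear} if $\mathcal D=\mathbb{R}^M$ and $A_j$ and $H$ are constant. A semi-discrete AF scheme has the following properties.
\begin{itemize}
\item[(P1)] Shared point values and cell moments define a continuous piecewise polynomial $u_h$.
\item[(P2)] The cell averages evolve by the physical flux, with no correction or added dissipation:
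\begin{equation}\label{avg}
\frac{\ud}{\ud t}\int_Ku_h\,\ud x+\int_{\partial K}f(u_h)\cdot\vec n\,\ud s=0\qquad\text{for every element }K.
\end{equation}
\item[(P3)] Each unknown is updated explicitly from nearby elements, without a global mass matrix.
\end{itemize}
On triangles, Abgrall and Liu \cite{AL25} update a point value by a weighted mean of residuals from the adjacent elements, and ask how to choose the weights to obtain stability. They report that the arithmetic mean is unstable over long times, while upwind weights are stable in experiments. We know of no stability proof on unstructured meshes for an unlimited high-order scheme with (P1)--(P3).

Thirdly, to our knowledge there is no error estimate for such a scheme on unstructured meshes, even for linear advection. The evidence in \cite{AL25} consists of truncation errors and computations. In contrast, the discontinuous Galerkin (DG) method of degree $k$ converges with order $k+\frac12$ \cite{JP}. This order is sharp on general meshes \cite{Peterson} and extends to symmetrizable systems \cite{ZS}. Convergence results for SBP schemes have appeared recently in \cite{WDZ,Ranocha}.

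The aim of this work is to close these gaps with a new family of schemes (AF-2L) satisfying (P1)--(P3). The main results are an energy identity on arbitrary simplicial meshes (Theorem~\ref{thm:energy}) and $L^2$ error estimates for symmetrizable systems (Theorem~\ref{thm:error}). Both apply to a scheme with exactly the unknowns used in \cite{ALL,AL25}, namely six point values and the average on each triangle.

The starting point is the two-layer strategy that Huang, Wang, and Zhang \cite{HWZ} introduced for elliptic finite volume element schemes. They overlay two families of test functions. The second family consists of polynomials on the primary elements and enforces the flux balance there. The two families are combined by a trial-to-test mapping whose parameters are tuned for stability. Their quadratic scheme has the same local space as the AF method on triangles, and its second layer is the elliptic counterpart of \eqref{avg}. We keep this second layer and the parametric mapping, but use continuous test functions on element patches for the first layer.

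The main difficulty is that \eqref{avg} is prescribed. Any energy that it produces must be removed by the update of the point values, and that update must remain explicit and accurate. We resolve this in two steps. A coupling term in the first layer cancels the production of the second layer exactly, whatever the parameters are. The parameters are then chosen so that the mass matrix of the first layer is diagonal in the Bernstein basis. This choice has a closed form and does not depend on the mesh.

Several other ingredients are borrowed. The spectrum of the Bernstein mass matrix is known \cite{Derriennic,Kirby}. Bernstein lumping was combined with deferred correction in \cite{ABT}; no such correction is needed here. Evolving two representations and damping their difference is the idea of central DG methods \cite{LSTZ}, and enriched Galerkin methods \cite{KHR} also pair continuous functions with cell averages. The derivative-jump penalty comes from \cite{BH,Burman}. The quadratic energy argument for nonlinear fluxes follows \cite{JS}, and the use of a frozen symmetrizer with an a priori bound follows \cite{ZS}.

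Section~\ref{sec:scheme} defines the schemes, and Section~\ref{sec:cons} verifies their conservation and locality. Stability is studied in Section~\ref{sec:stab} and convergence in Section~\ref{sec:err}. Section~\ref{sec:ex} writes out the lowest-order schemes, and Section~\ref{sec:concl} summarizes what is and is not proved.

\section{A two-layer strategy and AF-2L schemes}\label{sec:scheme}

\subsection{Meshes and the two layers}

Let $\Th$ be a conforming simplicial mesh of $\Omega$. Elements $K$ and facets $F$ have diameters $h_K$ and $h_F$, and $h=\max h_K\le1$. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, with a subscript for a subdomain. Let $\pi_n$ be the elementwise $L^2$ projection onto the polynomials $P^n(K)$ of degree at most $n$. Put $Q_n=\pi_n-\pi_{n-1}$, with $\pi_{-1}=0$. All these operators act componentwise.

Fix $k\ge2$ and $r\in\{k-2,k-1\}$. The two layers are
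\[
V_{\mathrm I}=\{z\in C(\Omega)^M:\ z|_K\in P^k(K)^M\},\qquad
V_{\mathrm{II}}=\{y:\ y|_K\in P^r(K)^M\},
\]
and $X_h=V_{\mathrm I}\times V_{\mathrm{II}}$. We write $U=(z,y)$ and $V=(v,w)$ for elements of $X_h$, and set
\[
\|U\|^2=\|z\|^2+\|y\|^2,\qquad e_U=y-\pi_rz .
\]
Thus $z$ carries the point values, $y$ carries the cell moments, and $e_U$ is their mismatch.

Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $K$. The Bernstein polynomials $B_\alpha=\frac{k!}{\alpha!}\lambda^\alpha$, $|\alpha|=k$, join to form a global basis $\{B_\sigma\}$ indexed by the Lagrange nodes $\sigma$. The support $\omega_\sigma$ of $B_\sigma$ is the union of the elements containing $\sigma$. We write $z=\sum_\sigma z_\sigma B_\sigma$. On each subsimplex, the coefficients $z_\sigma$ and the point values $z(\sigma)$ determine each other.

The reconstruction is
\begin{equation}\label{recon}
u_h|_K=z+\lambda_0\cdots\lambda_d\,q_K,\qquad\text{with } q_K\in P^r(K)^M\text{ determined by }\pi_ru_h=y .
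\end{equation}
The polynomial $q_K$ exists and is unique because the weight $\lambda_0\cdots\lambda_d$ is positive inside $K$. The function $u_h$ is continuous and equals $z$ on element boundaries, so (P1) holds. By affine equivalence,
\begin{equation}\label{recon2}
\|u_h-z\|\le C(k,d)\,\|e_U\| .
\end{equation}
For $k\le d$, all nodes lie on element boundaries. With $r=k-2$, the unknowns are then the usual AF ones: boundary point values and moments up to degree $k-2$. For $k>d$, the interior coefficients of $z$ are additional local unknowns.

\subsection{Layer weights}

Define
\[
\mu_n=\frac{d!\,(k!)^2}{(k+n+d)!\,(k-n)!}\quad(0\le n\le k),\qquad\text{so that}\qquad
\frac{\mu_{n+1}}{\mu_n}=\frac{k-n}{k+n+d+1}<1 .
\]
The following fact is known \cite{Derriennic,Kirby}. A short proof is included in Appendix~\ref{app:bern}.

\begin{lemma}\label{lem:bern}
For $z,v\in P^k(K)^M$ with Bernstein coefficients $z_\alpha,v_\alpha$,
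\[
|K|\sum_{|\alpha|=k}z_\alpha\cdot v_\alpha=\sum_{n=0}^k\mu_n^{-1}(Q_nz,Q_nv)_K .
\]
\end{lemma}

We choose the weights of the second layer as
\begin{equation}\label{theta}
\Theta=\sum_{n=0}^r\theta_nQ_n,\qquad \theta_n=1-\frac{\mu_{r+1}}{\mu_n}\in(0,1).
\end{equation}
The operator $\Theta$ is self-adjoint, is invertible on $V_{\mathrm{II}}$, and satisfies $\Theta\pi_r=\Theta$. Multiplying the identity of Lemma~\ref{lem:bern} by $\mu_{r+1}$ and summing over $K$ gives
\begin{equation}\label{lump}
\langle z,v\rangle:=\mu_{r+1}\sum_\sigma|\omega_\sigma|\,z_\sigma\cdot v_\sigma=(z,v-\Theta v)+\kappa\,(Q_kz,Q_kv),
\end{equation}
where
\[
\kappa=0\quad\text{if }r=k-1,\qquad \kappa=2k+d-1\quad\text{if }r=k-2 .
\]
In words, the $L^2$ inner product becomes diagonal once the share $\Theta$ is handed to the second layer. The discrete inner product is
\[
(U,V)_*=\langle z,v\rangle+(\Theta y,w).
\]
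By Lemma~\ref{lem:bern}, $(U,U)_*$ is equivalent to $\|U\|^2$ with constants depending only on $k$ and $d$. Substituting $\Theta y=\Theta z+\Theta e_U$ and using \eqref{lump}, we obtain
\begin{equation}\label{mass}
(U,V)_*=(z,v+\Theta e_V)+(\Theta e_U,w)+\kappa\,(Q_kz,Q_kv).
\end{equation}
Here $V\mapsto(v;\Theta e_V)$ plays the role of the trial-to-test mapping of \cite{HWZ}.

\subsection{High-order AF-2L schemes}

Fix $\gamma_1,\gamma_2\ge0$. The AF-2L scheme is to find $U(t)\in X_h$ such that
\begin{equation}\label{scheme}
(\dot U,V)_*+a(U;V)+s(U,V)=0\qquad\forall V\in X_h,
\end{equation}
where
\begin{align*}
a(U;V)&=(\dv f(z),\,v+\Theta e_V)-\sum_{j=1}^d(A_j(z)\,\Theta e_U,\,\partial_jv),\\
s(U,V)&=\gamma_1\sum_F\sum_{l=1}^kh_F^{2l}(\jump{\nabla^lz},\jump{\nabla^lv})_F
+\gamma_2\sum_Kh_K^{-1}(\Theta(I-\pi_0)e_U,e_V)_K .
\end{align*}
Here $\jump{\cdot}$ is the jump across $F$, and all integrals are exact. The second term of $a$ is the coupling term. The form $s$ is symmetric and positive semidefinite, and we write $|V|_s=s(V,V)^{1/2}$. Its $\gamma_2$ part vanishes identically when $r=0$. The initial value $z(0)$ is the Lagrange interpolant of $u(\cdot,0)$, and $y(0)=\pi_ru(\cdot,0)$.

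\section{Conservation laws and locality}\label{sec:cons}

Take $v=0$ in \eqref{scheme}. Since $\Theta$ is invertible on $V_{\mathrm{II}}$, we get
\begin{equation}\label{layer2}
\dot y=-\pi_r\dv f(z)-\gamma_2h_K^{-1}(I-\pi_0)e_U\qquad\text{on }K .
\end{equation}
The last term has mean zero on $K$. Moreover, $\int_Ky=\int_Ku_h$ and $z=u_h$ on $\partial K$. Integrating \eqref{layer2} over $K$ therefore gives \eqref{avg}. Thus (P2) holds for all $\gamma_1,\gamma_2$, and summation over $K$ gives global conservation.

Next, take $w=0$ and let $v$ run through the Bernstein basis. Then, componentwise,
\begin{equation}\label{layer1}
\mu_{r+1}|\omega_\sigma|\,\dot z_\sigma=-\int_{\omega_\sigma}(B_\sigma-\Theta B_\sigma)\dv f(z)\,\ud x
+\sum_j\int_{\omega_\sigma}\partial_jB_\sigma\,A_j(z)\Theta e_U\,\ud x-s\big(U,(B_\sigma,0)\big).
\end{equation}
If $\gamma_1=0$, the right-hand side involves only the elements containing $\sigma$. If $\gamma_1>0$, it also involves their facet neighbors. Hence (P3) holds.

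For linear systems, the update is exact on polynomials of degree $k$, as in the standard AF method. Indeed, suppose that $U=(q,\pi_rq)$ on the stencil of $\sigma$, for a single polynomial $q$ of degree $k$. Then $e_U$ and the jumps vanish, and $Q_k\dv f(q)=0$. By \eqref{lump} and \eqref{layer1}, $\dot z_\sigma$ is the Bernstein coefficient of $-\dv f(q)$.

\section{Stability and boundedness}\label{sec:stab}

\subsection{Stability for existing AF schemes}

For $u_t+u_x=0$ on a uniform periodic grid, the central AF scheme reads
\[
\dot{\bar u}_i=-\frac{u_{i+1/2}-u_{i-1/2}}{\Delta x},\qquad
\dot u_{i+1/2}=-\frac{u_{i-1/2}-3\bar u_i+3\bar u_{i+1}-u_{i+3/2}}{\Delta x}.
\]
It is shown in \cite{SBP} that this scheme conserves $\Delta x\sum_i(\frac34\bar u_i^2+\frac14u_{i+1/2}^2)$. The proof works with the explicit matrices of the uniform grid.

This scheme has the structure of Section~\ref{sec:cons}. Formally take $d=k=1$, $r=0$, and $s=0$, and use the weight $\theta_0=\frac34$ and the nodal mass $\Delta x/4$. Then \eqref{layer2} and \eqref{layer1} reduce to the two equations above. The form \eqref{scheme} makes this structure available on every mesh.

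\subsection{Stability for AF-2L schemes}

\begin{theorem}[Energy identity]\label{thm:energy}
Let $\mathcal D=\mathbb{R}^M$ and let the symmetrizer $H$ be constant. On every conforming simplicial mesh, and for all $\gamma_1,\gamma_2\ge0$, the solution of \eqref{scheme} exists for all $t\ge0$ and satisfies
\begin{equation}\label{energy}
\frac12\frac{\ud}{\ud t}(U,HU)_*=-s(U,HU)\le0 .
\end{equation}
In particular, $\|u_h(t)\|\le C\|U(0)\|$, where $C$ depends only on $k$, $d$, and $H$.
\end{theorem}

The hypothesis covers all linear symmetrizable systems, all scalar conservation laws, and all systems with symmetric flux Jacobians.

\begin{proof}
Take $V=HU=(Hz,Hy)$, so that $e_V=He_U$. Since $H$ commutes with $\Theta$ and $\dv f(z)=\sum_jA_j(z)\partial_jz$,
\[
a(U;HU)=(\dv f(z),Hz)+\sum_j\Big[(HA_j(z)\partial_jz,\Theta e_U)-(HA_j(z)\Theta e_U,\partial_jz)\Big].
\]
Each bracket is zero because $HA_j$ is symmetric. For the same reason, $Hf_j=\nabla\Phi_j$ for a scalar function $\Phi_j$ on $\mathbb{R}^M$. As $z$ is continuous and periodic,
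\[
(\dv f(z),Hz)=-\sum_j(Hf_j(z),\partial_jz)=-\sum_j\int_\Omega\partial_j\Phi_j(z)\,\ud x=0 .
\]
Since $s(U,HU)=|H^{1/2}U|_s^2$, this proves \eqref{energy}. The right-hand sides of \eqref{layer2} and \eqref{layer1} are locally Lipschitz in $U$, so the energy bound gives global existence. The bound on $u_h$ follows from the norm equivalence and \eqref{recon2}.
\end{proof}

\begin{remark}[Time stepping]\label{rem:rk}
For a linear system, write \eqref{scheme} as $\dot U=\mathcal LU$. By \eqref{energy}, $\mathcal L$ is dissipative in the inner product $(\cdot,H\cdot)_*$. Tadmor \cite{Tadmor} proved that for a dissipative $\mathcal L$, the three-stage third-order Runge--Kutta method does not increase the norm when $\Delta t\,\|\mathcal L\|\le1$. On shape-regular meshes, inverse inequalities give $\|\mathcal L\|\le C/\min h_K$. The fully discrete scheme is thus energy stable under the usual CFL condition.
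\end{remark}

\begin{remark}[Boundaries]
Consider a bounded polyhedral domain and constant symmetric $A_j$, and put $A_{\vec n}=\sum_jn_jA_j$. Homogeneous inflow conditions can be imposed by adding $\frac12((|A_{\vec n}|-A_{\vec n})z,v)_{\partial\Omega}$ to $a$. This leaves \eqref{avg} unchanged. The proof above gives $a(U;U)=\frac12(|A_{\vec n}|z,z)_{\partial\Omega}\ge0$, so the energy still does not increase.
\end{remark}

\subsection{Boundedness}

We now allow a variable symmetrizer. From here on, the meshes are shape regular, and
\begin{equation}\label{reg}
u\in C^1\big([0,T];C^{k+1}(\Omega)^M\big)\ \text{ is a solution of \eqref{pde} with values in }\mathcal D .
\end{equation}
We write $\lesssim$ for an inequality up to a constant independent of $h$. The constant may depend on $k$, $d$, $f$, $H$, $u$, $T$, $\gamma_1$, $\gamma_2$, and the mesh regularity constants. For nonlinear systems, $h$ is taken small enough that the states used below on an element $K$ lie in a ball contained in a fixed compact subset of $\mathcal D$.

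Abbreviate $H(x)=H(u(x,t))$. With $x_K$ the barycenter of $K$, put $H_K=H(x_K)$ and $A_{j,K}=A_j(u(x_K,t))$. Define
\[
\cH V=(v^H,w^H),\qquad v^H=\sum_\sigma H(\sigma)v_\sigma B_\sigma,\qquad w^H|_K=H_Kw|_K .
\]
Because $\langle\cdot,\cdot\rangle$ is diagonal, the form $(U,\cH V)_*$ is symmetric. Furthermore,
\begin{equation}\label{equiv}
\|V\|^2\lesssim(V,\cH V)_*,\qquad\|\cH V\|+\|\dot\cH V\|\lesssim\|V\|,
\end{equation}
where $\dot\cH$ is the time derivative of the operator $\cH$.

\begin{lemma}\label{lem:weight}
Let $V\in X_h$ and $K\in\Th$. For every $x'\in K$,
\begin{equation}\label{freeze}
\|v^H-H(x')v\|_K\lesssim h_K\|v\|_K,\qquad\|e_{\cH V}-H_Ke_V\|_K\lesssim h_K\|v\|_K .
\end{equation}
Moreover, there are constants $c,C>0$ independent of $h$ such that
\begin{equation}\label{sweight}
|\cH V|_s\lesssim|V|_s+\|V\|,\qquad s(V,\cH V)\ge c\,|V|_s^2-C\|V\|^2 .
\end{equation}
\end{lemma}

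\begin{proof}
The Bernstein coefficients of $v^H-H(x')v$ on $K$ are $(H(\sigma)-H(x'))v_\sigma$, and $H$ is Lipschitz in $x$. Lemma~\ref{lem:bern} gives the first bound in \eqref{freeze}. The second follows from $e_{\cH V}-H_Ke_V=-\pi_r(v^H-H_Kv)$.

For a facet $F=K\cap K'$, apply \eqref{freeze} on $K$ and $K'$ with the same point $x_F\in F$. Inverse and trace inequalities give
\[
h_F^l\,\big\|\jump{\nabla^lv^H}-H(x_F)\jump{\nabla^lv}\big\|_F\lesssim h_F^{1/2}\|v\|_{K\cup K'} .
\]
Likewise, $h_K^{-1/2}\|e_{\cH V}-H_Ke_V\|_K\lesssim h_K^{1/2}\|v\|_K$. So in each term of $s$, the operator $\cH$ acts as a constant, uniformly positive definite matrix, up to remainders whose total size is $\lesssim\|v\|$. This gives the first bound in \eqref{sweight}, and also $s(V,\cH V)\ge2c|V|_s^2-C|V|_s\|v\|$. Young's inequality gives the second bound.
\end{proof}

\begin{theorem}[Boundedness]\label{thm:bound}
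Let $U=(z,y)$ and $\tilde U=(\tilde z,\tilde y)$ belong to $X_h$, and put $\Xi=U-\tilde U=(\xi,\zeta)$. Suppose that on every element $K$,
\begin{equation}\label{hyp1}
|\tilde z-u|+|e_{\tilde U}|+h_K|\nabla\tilde z|\lesssim h_K .
\end{equation}
If the system is nonlinear, suppose also that
\begin{equation}\label{hyp2}
|\xi|\lesssim h_K\quad\text{on every }K .
\end{equation}
Then $|a(U;\cH\Xi)-a(\tilde U;\cH\Xi)|\lesssim\|\Xi\|^2$.
\end{theorem}

\begin{proof}
Let $V=(v,w)=\cH\Xi$ and $D_j=A_j(z)-A_j(\tilde z)$. Then $a(U;V)-a(\tilde U;V)=I_1+I_2$, where
\begin{align*}
I_1&=\sum_j\Big[(A_j(z)\partial_j\xi,\,v+\Theta e_V)-(A_j(z)\Theta e_\Xi,\,\partial_jv)\Big],\\
I_2&=\sum_j\Big[(D_j\partial_j\tilde z,\,v+\Theta e_V)-(D_j\Theta e_{\tilde U},\,\partial_jv)\Big].
\end{align*}
We have $|D_j|\lesssim|\xi|$, $|\nabla\tilde z|\lesssim1$, and $|\Theta e_{\tilde U}|\lesssim h_K$. The inverse inequality and \eqref{equiv} give $|I_2|\lesssim\|\Xi\|^2$.

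In $I_1$, we replace $A_j(z)$ by $A_{j,K}$, $v$ by $H_K\xi$, and $e_V$ by $H_Ke_\Xi$ on each $K$. Each replacement error carries a factor $h_K$, by \eqref{hyp1}, \eqref{hyp2}, and \eqref{freeze}. (For a linear system, $A_j(z)=A_{j,K}$.) Each product contains exactly one derivative, which costs a factor $h_K^{-1}$. Hence the total change is $\lesssim\|\Xi\|^2$.

Let $G_j=H(u)A_j(u)$, which is symmetric and Lipschitz in $x$. After the replacements, $I_1$ becomes
\[
\sum_K\sum_j\Big[(G_j(x_K)\partial_j\xi,\,\xi+\Theta e_\Xi)_K-(G_j(x_K)\Theta e_\Xi,\,\partial_j\xi)_K\Big]
=\sum_K\sum_j(G_j(x_K)\partial_j\xi,\xi)_K .
\]
Replacing $G_j(x_K)$ by $G_j$ changes this by $\lesssim\|\xi\|^2$. Finally, $(G_j\partial_j\xi,\xi)=-\frac12((\partial_jG_j)\xi,\xi)$ because $\xi$ is continuous and periodic. Thus $|I_1|\lesssim\|\Xi\|^2$.
\end{proof}

\section{Error estimates}\label{sec:err}

We consider three cases, each with its own order $p$.
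\begin{itemize}
\item[(a)] $r\in\{k-2,k-1\}$ and $\gamma_1,\gamma_2\ge0$. Here $p=k$.
\item[(b)] $r=k-1$, $k\ge d$, $\gamma_1\ge0$, and $\gamma_2>0$. Here $p=k+\frac12$.
\item[(c)] $r=k-2$, $k\ge d$, $\gamma_1,\gamma_2>0$, and the meshes are quasi-uniform. Here $p=k+\frac{k}{2k+2}$.
\end{itemize}
Case (b) allows $\gamma_1=0$, and hence the smallest stencil.

\subsection{Consistency estimate}

We first define a comparison state $U_I=(z_I,y_I)$. If $k<d$, let $z_I$ be the Lagrange interpolant of $u$. If $k\ge d$, let $b_F$ be the product of the $d$ piecewise linear hat functions of the vertices of $F$. This function has degree $d\le k$ and vanishes on every other facet. We add multiples of the $b_F$ to the Lagrange interpolant so that $\eta=u-z_I$ satisfies
\begin{equation}\label{facemean}
\int_F\eta\,\ud s=0\qquad\text{for every facet }F .
\end{equation}
The added coefficients are $O(h_F^{k+1})$, and the construction commutes with $\partial_t$. In both cases, therefore,
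\begin{equation}\label{interp}
|\nabla^l\eta|+|\nabla^l\dot\eta|\lesssim h_K^{k+1-l}\quad\text{on }K,\qquad0\le l\le k .
\end{equation}
For the second layer we take $y_I=\pi_rz_I+\Theta^{-1}\pi_r\eta$, so that
\begin{equation}\label{eI}
\Theta e_{U_I}=\pi_r\eta,\qquad|e_{U_I}|\lesssim h_K^{k+1}\quad\text{on }K .
\end{equation}
With this choice, the coupling term cancels the leading part of the flux error.

Case (c) needs a broken interpolation inequality, proved in Appendix~\ref{app:gn}. Let
\[
b(v)^2=\sum_Kh_K^{2k}\|\nabla^kv\|_K^2,\qquad|v|_J^2=\sum_F\sum_{l=1}^kh_F^{2l}\|\jump{\nabla^lv}\|_F^2 .
\]

\begin{lemma}\label{lem:gn}
On quasi-uniform meshes, $b(v)\lesssim h^{k/(2k+2)}(\|v\|+|v|_J)$ for all $v\in V_{\mathrm I}$.
\end{lemma}

\begin{lemma}\label{lem:cons}
Let $\rho(V)=(\dot U_I,V)_*+a(U_I;V)+s(U_I,V)$. In each of the cases (a)--(c),
\[
|\rho(V)|\lesssim h^p\,(\|V\|+|V|_s)\qquad\forall V\in X_h .
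\]
\end{lemma}

\begin{proof}
Put $g_j=f_j(u)-f_j(z_I)$. We use \eqref{mass} and \eqref{eI}, subtract the identity $(\partial_tu+\dv f(u),v+\Theta e_V)=0$, and integrate $(\dv g,v)$ by parts. This gives $\rho(V)=E_1+\dots+E_5$, where
\begin{align*}
E_1&=-(\dot\eta,v+\Theta e_V)+(\pi_r\dot\eta,w), & E_2&=\kappa\,(Q_k\dot z_I,Q_kv),\\
E_3&=\sum_j(g_j-A_j(z_I)\pi_r\eta,\,\partial_jv), & E_4&=-(\dv g,\Theta e_V),\qquad E_5=s(U_I,V).
\end{align*}

By \eqref{interp}, $|E_1|\lesssim h^{k+1}\|V\|$. Next, $\|Q_kq\|_K\lesssim h_K^k\|\nabla^kq\|_K$ for $q\in P^k(K)^M$, and $\nabla^k\dot z_I$ is bounded. Hence $|E_2|\lesssim\kappa\,h^k\,b(v)$.

For $E_3$, a Taylor expansion on $K$ gives
\begin{equation}\label{taylor}
g_j=A_{j,K}\eta+O(h_K^{k+2}),\qquad A_j(z_I)\pi_r\eta=A_{j,K}\pi_r\eta+O(h_K^{k+2}).
\end{equation}
By the inverse inequality, the remainders contribute $\lesssim h^{k+1}\|v\|$. The main part is
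\[
\sum_K\sum_j(A_{j,K}(\eta-\pi_r\eta),\partial_jv)_K=\sum_K\sum_j(A_{j,K}\eta,(I-\pi_r)\partial_jv)_K .
\]
If $r=k-1$, it vanishes. If $r=k-2$, we use $\|(I-\pi_r)\partial_jv\|_K\lesssim h_K^{k-1}\|\nabla^kv\|_K$. In both cases,
\[
|E_3|\lesssim h^{k+1}\|v\|+\kappa\,h^k\,b(v).
\]

For $E_4$, we have
\[
\dv g=\sum_j\big[A_j(u)\partial_j\eta+(A_j(u)-A_j(z_I))\partial_jz_I\big]=O(h_K^k)\quad\text{on }K .
\]
Thus $|E_4|\lesssim h^k\|V\|$ in all cases. In cases (b) and (c), \eqref{taylor} and \eqref{facemean} also give
\[
\int_K\dv g\,\ud x=\sum_j\int_{\partial K}g_jn_j\,\ud s=O(h_K^{k+2}|\partial K|)=O(h_K^{k+1}|K|).
\]
Split $\Theta e_V=\theta_0\pi_0e_V+\Theta(I-\pi_0)e_V$. The first part meets only the cell means of $\dv g$. The second is controlled by the $\gamma_2$ term of $s$. Therefore, in cases (b) and (c),
\[
|E_4|\lesssim h^{k+1}\|V\|+h^{k+1/2}|V|_s .
\]

Since $\jump{\nabla^lz_I}=-\jump{\nabla^l\eta}$, the bounds \eqref{interp} and \eqref{eI} give $|U_I|_s\lesssim h^{k+1/2}$. Hence $|E_5|\lesssim h^{k+1/2}|V|_s$.

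It remains to bound $\kappa\,h^k\,b(v)$. In case (a), use the inverse inequality $b(v)\lesssim\|v\|$. In case (b), $\kappa=0$. In case (c), use Lemma~\ref{lem:gn} and $|v|_J\lesssim|V|_s$.
\end{proof}

\subsection{$L^2$ estimate}

\begin{theorem}[$L^2$ estimate]\label{thm:error}
Let \eqref{pde} be symmetrizable, let $u$ satisfy \eqref{reg}, and let the meshes be shape regular. Assume one of the cases (a)--(c). If the system is nonlinear, assume in addition that the meshes are quasi-uniform, that $p>1+\frac d2$, and that $h$ is sufficiently small. Then the solution of \eqref{scheme} exists on $[0,T]$, and
\[
\max_{0\le t\le T}\big(\|u-u_h\|+\|u-z\|\big)\le Ch^p,
\]
with $C$ independent of $h$.
\end{theorem}

The condition $p>1+\frac d2$ holds automatically in cases (b) and (c), because there $p>k\ge d\ge2$.

\begin{proof}
Let $\Xi=U-U_I=(\xi,\zeta)$. By the choice of initial values, \eqref{interp}, and \eqref{eI}, both components of $\Xi(0)$ are $O(h^{k+1})$ in the maximum norm. The state $\tilde U=U_I$ satisfies \eqref{hyp1}.

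For a linear system, the solution exists globally, and we set $t^*=T$. For a nonlinear system, let $t^*\le T$ be the largest time such that the solution exists and satisfies $\|\xi\|_{L^\infty}\le h$ on $[0,t^*)$. Then $t^*>0$ for small $h$, and \eqref{hyp2} holds on $[0,t^*)$ by quasi-uniformity.

The error equation is
\[
(\dot\Xi,V)_*+a(U;V)-a(U_I;V)+s(\Xi,V)=-\rho(V)\qquad\forall V\in X_h .
\]
Take $V=\cH\Xi$. By symmetry,
\[
(\dot\Xi,\cH\Xi)_*=\frac12\frac{\ud}{\ud t}(\Xi,\cH\Xi)_*-\frac12(\Xi,\dot\cH\Xi)_* .
\]
Combining \eqref{equiv}, \eqref{sweight}, Theorem~\ref{thm:bound}, and Lemma~\ref{lem:cons}, we obtain on $[0,t^*)$
\[
\frac12\frac{\ud}{\ud t}(\Xi,\cH\Xi)_*+c\,|\Xi|_s^2\le C\|\Xi\|^2+Ch^p(\|\Xi\|+|\Xi|_s).
\]
Young's and Gronwall's inequalities give $\|\Xi(t)\|\le C_1h^p$ on $[0,t^*)$, with $C_1$ independent of $h$ and $t^*$.

In the nonlinear case, the inverse inequality now gives $\|\xi\|_{L^\infty}\le Ch^{p-d/2}\le h/2$ for small $h$. So $U$ stays in a compact subset of the domain of the differential equation \eqref{scheme}, and it extends to $t^*$ with $\|\xi(t^*)\|_{L^\infty}\le h/2$. By maximality, $t^*=T$.

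Finally, $\|u-z\|\le\|\eta\|+\|\xi\|$, and \eqref{recon2} gives $\|u_h-z\|\lesssim\|e_\Xi\|+\|e_{U_I}\|$. Both right-hand sides are $\lesssim h^p$.
\end{proof}

\section{Examples}\label{sec:ex}

Table~\ref{tab} lists the parameters of several schemes whose nodes all lie on element boundaries.

\begin{table}[htbp]
\centering
\caption{Weights \eqref{theta} and the orders given by Theorem~\ref{thm:error}.}\label{tab}
\begin{tabular}{ccc|c|l|l}
\toprule
$d$&$k$&$r$&$\mu_{r+1}$&$\theta_0,\dots,\theta_r$&order $p$\\
\midrule
2&2&0&$1/15$&$3/5$&$7/3$\\
2&2&1&$1/90$&$14/15,\ 5/6$&$5/2$\\
3&2&0&$1/30$&$2/3$&$2$ (linear systems)\\
3&3&1&$3/560$&$25/28,\ 3/4$&$27/8$\\
3&3&2&$1/1680$&$83/84,\ 35/36,\ 8/9$&$7/2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}[Advection with the classical unknowns]
Let $d=k=2$ and $r=0$. The unknowns are the values at vertices and edge midpoints and the cell averages $y_K$. At a vertex, $z_\sigma=z(\sigma)$. At the midpoint of an edge $[x',x'']$, $z_\sigma=2z(\sigma)-\frac12(z(x')+z(x''))$. The mismatch $e_K$ is $y_K$ minus the mean of the three midpoint values of $K$.

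For $f(u)=\vec a\,u$ and $\gamma_1=0$, equation \eqref{layer1} becomes
\[
\dot z_\sigma=\sum_{K\ni\sigma}\frac{|K|}{|\omega_\sigma|}\Big[-\vec a\cdot\nabla z|_K(\sigma)\pm6\,(\vec a\cdot\nabla\lambda_i)\,e_K\Big].
\]
The plus sign applies when $\sigma$ is vertex $i$ of $K$. The minus sign applies when $\sigma$ is the midpoint opposite vertex $i$. Together with \eqref{avg}, this scheme conserves
\[
\frac1{15}\sum_\sigma|\omega_\sigma|\,z_\sigma^2+\frac35\sum_K|K|\,y_K^2
\]
exactly, on every triangulation and for every $\vec a$.
\end{example}

\begin{example}[Euler equations]
For an ideal gas, let $\mathcal D$ be the set of states with positive density and pressure. The Hessian of the usual convex entropy is a symmetrizer. With the same seven unknowns per triangle and component, the point update is
\[
\frac{|\omega_\sigma|}{15}\,\dot z_\sigma=\sum_{K\ni\sigma}\int_K\Big[\Big(\frac1{10}-B_\sigma\Big)\dv f(z)+\frac35\sum_j\partial_jB_\sigma\,A_j(z)\,e_K\Big]\ud x-s\big(U,(B_\sigma,0)\big).
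\]
The symmetrizer does not appear in the scheme. For any $\gamma_1>0$, Theorem~\ref{thm:error} gives convergence of order $7/3$ to smooth solutions on quasi-uniform triangulations. Adding the two first moments on each triangle raises the proved order to $5/2$ and allows $\gamma_1=0$.
\end{example}

\section{Conclusions}\label{sec:concl}

We have shown that the defining properties (P1)--(P3) of the active flux method are compatible with provable stability and high-order convergence on unstructured simplicial meshes, for every degree and dimension. The construction divides the energy between two layers. A coupling term cancels the energy produced by the prescribed update of the averages, and the weights \eqref{theta} make the remaining mass matrix diagonal. With moments up to degree $k-1$ and $k\ge d$, the proved order equals that of the DG method on general meshes.

The results concern the new point update \eqref{layer1}. They do not decide whether the upwind update of \cite{ALL,AL25} is stable. For the classical unknowns, the proved order $7/3$ is below the third order observed for the existing schemes, and we have not run numerical experiments. The error analysis is semi-discrete and assumes periodicity and exact integration. For the Euler equations it covers smooth solutions only; an entropy inequality for a nonconstant symmetrizer is not proved here.

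\appendix

\section{Proof of Lemma~\ref{lem:bern}}\label{app:bern}

It suffices to treat scalar polynomials. Define $\mathcal Mq=\sum_{|\alpha|=k}(q,B_\alpha)_KB_\alpha$ on $P^k(K)$. This operator is self-adjoint in $L^2(K)$, and
\begin{equation}\label{Mid}
\sum_\alpha(\mathcal Mq)_\alpha v_\alpha=(q,v)_K .
\end{equation}
Let $|\beta|=n\le k$. The formula $\int_K\lambda^\nu\,\ud x=|K|\,d!\,\nu!/(|\nu|+d)!$ gives
\[
\mathcal M\lambda^\beta=\frac{|K|\,d!\,k!}{(k+n+d)!}\sum_{|\alpha|=k}\frac{(\alpha+\beta)!}{\alpha!}\,B_\alpha .
\]
Write $\alpha^{\underline\nu}=\prod_i\alpha_i(\alpha_i-1)\cdots(\alpha_i-\nu_i+1)$. As a polynomial in $\alpha$, the ratio $(\alpha+\beta)!/\alpha!$ equals $\alpha^{\underline\beta}$ plus a combination of the $\alpha^{\underline\nu}$ with $|\nu|<n$. By the multinomial theorem,
\[
\sum_{|\alpha|=k}\alpha^{\underline\nu}B_\alpha=\frac{k!}{(k-|\nu|)!}\,\lambda^\nu .
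\]
Hence $\mathcal M\lambda^\beta-|K|\mu_n\lambda^\beta\in P^{n-1}(K)$.

The monomials $\lambda^\beta$ with $|\beta|=n$ span $P^n(K)$. So $\mathcal M$ preserves each $P^n(K)$ and, being self-adjoint, preserves the range of each $Q_n$. On that range, $\mathcal M-|K|\mu_n$ takes values both in the range and in $P^{n-1}(K)$, so it vanishes. Taking $q=\sum_n(|K|\mu_n)^{-1}Q_nz$ in \eqref{Mid} proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:gn}}\label{app:gn}

Let $\nabla_h$ and $\Delta_h$ denote elementwise derivatives. Put $b_l=h^l\|\nabla_h^lv\|$ for $0\le l\le k+1$, so that $b_{k+1}=0$ and $b(v)\le b_k$. Fix any number $J>h^{1/2}|v|_J$. By quasi-uniformity, the continuity of $v$, and the discrete trace inequality, for $0\le l\le k$,
\[
\Big(\sum_F\|\jump{\nabla^lv}\|_F^2\Big)^{1/2}\lesssim h^{-l-1/2}J,\qquad
\Big(\sum_F\|\{\nabla^lv\}\|_F^2\Big)^{1/2}\lesssim h^{-l-1/2}b_l,
\]
where $\{\cdot\}$ is the mean of the two traces.

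For $1\le l\le k$ and $\varphi=\nabla_h^{l-1}v$, elementwise integration by parts gives
\[
\|\nabla_h\varphi\|^2=-(\varphi,\Delta_h\varphi)+\sum_F\Big[(\{\varphi\},\jump{\partial_{\vec n}\varphi})_F+(\jump\varphi,\{\partial_{\vec n}\varphi\})_F\Big].
\]
Multiplying by $h^{2l}$, we get $b_l^2\lesssim b_{l-1}b_{l+1}+(b_{l-1}+b_l)J$. We absorb $b_lJ$ by Young's inequality and put $\beta_l=b_l+J>0$. Then
\[
\beta_l^2\lesssim\beta_{l-1}\beta_{l+1},\qquad1\le l\le k .
\]
Raise the $l$th inequality to the power $l$ and multiply over $l$. The powers of $\beta_1,\dots,\beta_{k-1}$ cancel, leaving $\beta_k^{k+1}\lesssim\beta_0\beta_{k+1}^k$. Hence
\[
b_k\lesssim(\|v\|+J)^{1/(k+1)}J^{k/(k+1)} .
\]
Letting $J$ decrease to $h^{1/2}|v|_J$ and using $h\le1$ proves the lemma. \qed

\begin{thebibliography}{99}\small
\bibitem{Abgrall23} R. Abgrall, A combination of residual distribution and the active flux formulations or a new class of schemes that can combine several writings of the same hyperbolic problem: application to the 1D Euler equations, Commun. Appl. Math. Comput. 5 (2023), 370--402.
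\bibitem{ABT} R. Abgrall, P. Bacigaluppi, and S. Tokareva, How to avoid mass matrix for linear hyperbolic problems, arXiv:1603.02631.
\bibitem{AB} R. Abgrall and W. Barsukow, Extensions of active flux to arbitrary order of accuracy, ESAIM Math. Model. Numer. Anal. 57 (2023), 991--1027.
\bibitem{ALL} R. Abgrall, J. Lin, and Y. Liu, Active flux for triangular meshes for compressible flows problems, Beijing J. Pure Appl. Math. (2025).
\bibitem{AL25} R. Abgrall and Y. Liu, Robust PAMPA scheme in the DG formulation on unstructured triangular meshes: bound preservation, oscillation elimination, and boundary conditions, arXiv:2511.16180.
\bibitem{AL26} R. Abgrall and Y. Liu, Construction of entropy satisfying Active Flux-type methods, arXiv:2607.25111.
\bibitem{AOL} R. Abgrall, Y. Liu, and P. \"Offner, Some new properties of an Active flux type scheme: PamPa, arXiv:2508.17147.
\bibitem{ALR} R. Abgrall, Y. Liu, and M. Ricchiuto, On the involution preserving properties of semi-discrete Active Flux methods on simplex, arXiv:2610.04349.
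\bibitem{Barsukow} W. Barsukow, Semi-discrete Active Flux as a Petrov--Galerkin method, preprint, 2025.
\bibitem{BKKL} W. Barsukow, J. Kern, C. Klingenberg, and L. Lechner, Analysis of the multi-dimensional semi-discrete Active Flux method using the Fourier transform, Commun. Appl. Math. Comput. (2025).
\bibitem{SBP} W. Barsukow, C. Klingenberg, L. Lechner, J. Nordstr\"om, S. Ortleb, and H. Ranocha, Stability of the Active Flux method in the framework of summation-by-parts operators, BIT Numer. Math. 66 (2026); arXiv:2507.11068.
\bibitem{Burman} E. Burman, Ghost penalty, C. R. Math. Acad. Sci. Paris 348 (2010), 1217--1220.
\bibitem{BH} E. Burman and P. Hansbo, Edge stabilization for Galerkin approximations of convection--diffusion--reaction problems, Comput. Methods Appl. Mech. Engrg. 193 (2004), 1437--1453.
\bibitem{CHK} E. Chudzik, C. Helzel, and D. Kerkmann, The Cartesian grid Active Flux method: linear stability and bound preserving limiting, Appl. Math. Comput. 393 (2021), 125501.
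\bibitem{Derriennic} M.-M. Derriennic, On multivariate approximation by Bernstein-type polynomials, J. Approx. Theory 45 (1985), 155--166.
\bibitem{EymannRoe} T. A. Eymann and P. L. Roe, Multidimensional active flux schemes, 21st AIAA Computational Fluid Dynamics Conference, 2013.
\bibitem{HWZ} W. Huang, X. Wang, and X. Zhang, New finite volume element schemes based on a two-layer dual strategy, arXiv:2503.01420.
\bibitem{JS} G.-S. Jiang and C.-W. Shu, On a cell entropy inequality for discontinuous Galerkin methods, Math. Comp. 62 (1994), 531--538.
\bibitem{JP} C. Johnson and J. Pitk\"aranta, An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation, Math. Comp. 46 (1986), 1--26.
\bibitem{Kirby} R. C. Kirby, Fast inversion of the simplicial Bernstein mass matrix, Numer. Math. 135 (2017), 73--95.
\bibitem{KHR} D. Kuzmin, H. Hajduk, and A. Rupp, Locally bound-preserving enriched Galerkin methods for the linear advection equation, Comput. Fluids 205 (2020), 104525.
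\bibitem{LSTZ} Y. Liu, C.-W. Shu, E. Tadmor, and M. Zhang, $L^2$ stability analysis of the central discontinuous Galerkin method and a comparison between the central and regular discontinuous Galerkin methods, ESAIM Math. Model. Numer. Anal. 42 (2008), 593--607.
\bibitem{Peterson} T. E. Peterson, A note on the convergence of the discontinuous Galerkin method for a scalar hyperbolic equation, SIAM J. Numer. Anal. 28 (1991), 133--140.
\bibitem{Ranocha} H. Ranocha, Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws, arXiv:2607.27049.
\bibitem{Tadmor} E. Tadmor, From semidiscrete to fully discrete: stability of Runge--Kutta schemes by the energy method. II, in Collected Lectures on the Preservation of Stability under Discretization, SIAM, 2002, 25--49.
\bibitem{vanLeer} B. van Leer, Towards the ultimate conservative difference scheme. IV. A new approach to numerical convection, J. Comput. Phys. 23 (1977), 276--299.
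\bibitem{WDZ} Z. A. Worku, D. C. Del Rey Fern\'andez, and D. W. Zingg, Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws, arXiv:2603.18369.
\bibitem{ZS} Q. Zhang and C.-W. Shu, Error estimates to smooth solutions of Runge--Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws, SIAM J. Numer. Anal. 44 (2006), 1703--1720.
\end{thebibliography}

\end{document}
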